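\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\B}{\mathcal B}
\newcommand{\Sc}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\begin{document}

\title[Coherence for group actions]{A short proof of coherence for group actions on 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{2-category; group action; coherence}
\subjclass[2020]{18N10}

\begin{abstract}
Bernaschini, Galindo and Mombelli proved that any action of a group on a
2-category is equivariantly biequivalent to a strict one. We give a direct proof.
The strict model has as 1-cells the paths in a graph on which the group acts by
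translation, and takes its 2-cells from the original 2-category. Its cells are
subject to no axioms, and strictness of the action reduces to the pentagon axiom,
read on a single edge. No preliminary strictification or transport of structure
is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Groups act on 2-categories in the extension theory of fusion categories \cite{ENO}
and in topological field theory \cite{HSV}. Such an action is usually weak. The
elements of the group $G$ act on the 2-category $\B$ by pseudofunctors $F_g$, the
group law holds up to pseudonatural equivalences $\chi^{g,h}:F_gF_h\to F_{gh}$, and
these are associative up to modifications $\omega^{f,g,h}$. The coherence theorem of
Bernaschini, Galindo and Mombelli \cite[Theorem 3.1]{BGM} says that, after replacing
$\B$ by a $G$-biequivalent 2-category, the $F_g$ are 2-functors and $\chi,\omega$ are
identities. Their results on $G$-crossed centers and on the center of an
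equivariantization rest on it.

The proof in \cite{BGM} has two stages. First the $F_g$ are made into 2-functors, by
strictifying pseudofunctors and transporting the whole action along a biequivalence.
Then $\B$ is embedded in a 2-category of coherent $G$-indexed families, whose 0-cells,
1-cells and 2-cells each obey a pasting axiom. These axioms have to be verified for
every composite and for every cell of the comparison. For the corresponding theorems
on monoidal categories and on categories see \cite{Ga,Sh}, and for a version for
bicategories see \cite[Theorem 2.6]{O}. There are also general rectification results.
Buhn\'e \cite{Bu} treats weak diagrams of 2-functors by means of the coherence theory
of Gray-monads \cite{Gu}. Carrasco, Cegarra and Garz\'on \cite[Section 4]{CCG} turn a
lax diagram of bicategories into a strictly commuting diagram of bicategories and
pseudofunctors.

Our proof has one stage. We take pairs $(x,A)$ as formal symbols for the 0-cells
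$F_xA$, and join them by edges that are formal symbols for the 1-cells $F_xX$ and
$\chi^{x,k}_A$. The group acts strictly on paths, by multiplying $x$ on the left. The
2-cells are those of $\B$, and $G$ acts on them by conjugation with $\chi$. To see that
this action is strict as well, it is enough to check one equation on each edge. On
edges of the first kind it says that $\omega$ is a modification, and on edges of the
second kind it is the pentagon axiom. The comparison with $\B$ is then made of cells
that evaluate to identities.

The ingredients are classical. Pairs $(x,A)$ are used to strictify actions on groupoids
in \cite[Proposition 1.5]{Ro}, and the rectification of \cite{CCG} is in the same
tradition. Taking paths as 1-cells, and 2-cells between their values as 2-cells, is the
usual way to strictify a bicategory \cite[\S 4.10]{GPS}. Inducing a strict structure on
the full image of a free one is the idea of Power's coherence theorem \cite{P}. What we
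add is the choice of graph, which makes the verification a restatement of the axioms.

\medbreak
Sections \ref{s:2cat} and \ref{s:actions} contain only notation and definitions. The
theorem is proved in Section \ref{s:coherence} for unital actions, the setting in which
\cite{BGM} defines $G$-biequivalence. Section \ref{s:nonunital} is a supplement. It shows
that the same model works for arbitrary actions, so that no reduction to the unital case
is needed either.

\section{2-categories}\label{s:2cat}

We write $\circ$ for horizontal composition, a dot for vertical composition, and $I_A$ for
identity 1-cells. In a vertical composite we leave out the identity 2-cells with which
the factors are whiskered. As in \cite{BGM}, we also leave out the canonical constraints
$KX_n\circ\dots\circ KX_1\cong K(X_n\circ\dots\circ X_1)$, $n\geq 0$, of a pseudofunctor $K$.
We call $K$ \emph{unital} if the constraints with $n=0$ are identities.

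A \emph{pseudonatural transformation} $t:K\to K'$ consists of 1-cells $t_A:KA\to K'A$ and
invertible 2-cells $t_X:t_B\circ KX\Rightarrow K'X\circ t_A$, for $X:A\to B$, such that
\begin{gather}
t_{Y\circ X}=t_X\cdot t_Y,\qquad t_{I_A}=\id,\label{mult}\\
K'(m)\cdot t_X=t_{X'}\cdot K(m)\qquad\text{for every 2-cell } m:X\Rightarrow X'.\label{nat}
\end{gather}
A \emph{modification} $w:t\Rightarrow t'$ consists of 2-cells $w_A:t_A\Rightarrow t'_A$ such that
\begin{equation}\label{mod}
w_A\cdot t_X=t'_X\cdot w_B.
\end{equation}

We use three elementary facts. Composition with an equivalence 1-cell is an equivalence of
hom-categories. A pseudonatural transformation $t$ is an equivalence if and only if every
$t_A$ is. A pseudofunctor is a biequivalence if and only if it is an equivalence on
hom-categories and is surjective on 0-cells up to equivalence \cite[\S 2.2]{L}; in
particular, a biequivalence reflects equivalences.

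\section{Group actions}\label{s:actions}

The definitions are those of \cite[Section 2]{BGM}, with group elements moved to
superscripts. An \emph{action} of a group $G$ on a 2-category $\B$ consists of
pseudofunctors $F_g:\B\to\B$, pseudonatural equivalences $\chi^{g,h}:F_gF_h\to F_{gh}$ and
$\iota:\Id\to F_1$, and invertible modifications with components
\begin{gather*}
\omega^{f,g,h}_A:\chi^{fg,h}_A\circ\chi^{f,g}_{F_hA}\Rightarrow\chi^{f,gh}_A\circ F_f(\chi^{g,h}_A),\\
\kappa^g_A:\chi^{1,g}_A\circ\iota_{F_gA}\Rightarrow I_{F_gA},\qquad
\zeta^g_A:\chi^{g,1}_A\circ F_g(\iota_A)\Rightarrow I_{F_gA}.
\end{gather*}
They satisfy the pentagon and triangle axioms
\begin{gather}
F_f(\omega^{g,h,k}_A)\cdot\omega^{f,gh,k}_A\cdot\omega^{f,g,h}_{F_kA}
=\omega^{f,g,hk}_A\cdot\big(\chi^{f,g}_{\chi^{h,k}_A}\big)^{-1}\cdot\omega^{fg,h,k}_A,\label{pent}\\
F_g(\kappa^h_A)\cdot\omega^{g,1,h}_A=\zeta^g_{F_hA}.\label{tri}
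\end{gather}
Both sides of \eqref{pent} have source
$\chi^{fgh,k}_A\circ\chi^{fg,h}_{F_kA}\circ\chi^{f,g}_{F_hF_kA}$. Each $F_g$ is a
biequivalence, with inverse $F_{g^{-1}}$.

The action is \emph{strict} if the $F_g$ are 2-functors, $F_gF_h=F_{gh}$, $F_1=\Id$, and all
the other data are identities. It is \emph{unital} if the $F_g$ are unital, $F_1=\Id$, and
$\iota,\chi^{g,1},\chi^{1,g},\kappa^g,\zeta^g$ are identities. For a unital action
\begin{equation}\label{normal}
\omega^{f,1,g}=\id,\qquad\omega^{f,g,1}=\id.
\end{equation}
Indeed, the first equation is \eqref{tri}, and then \eqref{pent} with $h=k=1$ says that the
invertible 2-cell $\omega^{f,g,1}_A$ is idempotent.

We need \cite[Definition 2.3]{BGM} only when the target is strict.

\begin{defi}\label{gfun}
Let $\B$ carry a unital action as above, and let $\Sc$ carry a strict action by 2-functors
$L_g$. A \emph{$G$-pseudofunctor} $\B\to\Sc$ consists of a unital pseudofunctor $H$,
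pseudonatural equivalences $\gamma^g:HF_g\to L_gH$, and invertible modifications with
components
\[
\Pi^{g,h}_A:L_g(\gamma^h_A)\circ\gamma^g_{F_hA}\Rightarrow\gamma^{gh}_A\circ H(\chi^{g,h}_A),
\]
such that $\gamma^1$, $\Pi^{g,1}$, $\Pi^{1,g}$ are identities and
\begin{equation}\label{piax}
\Pi^{f,gh}_A\cdot\big(\gamma^f_{\chi^{g,h}_A}\big)^{-1}\cdot L_f(\Pi^{g,h}_A)
=H(\omega^{f,g,h}_A)\cdot\Pi^{fg,h}_A\cdot\Pi^{f,g}_{F_hA}.
\end{equation}
It is a \emph{$G$-biequivalence} if $H$ is a biequivalence.
\end{defi}

\section{Coherence for group actions}\label{s:coherence}

\begin{teo}[{\cite[Theorem 3.1]{BGM}}]\label{main}
Let a group $G$ act on a 2-category $\B$. Then there are a 2-category $\Sc$ with a strict
action of $G$ and a $G$-biequivalence $\B\to\Sc$.
\end{teo}

We construct $\Sc$, then the action, and then the $G$-biequivalence. Unitality is used only in
the last step.

\subsection{The 2-category of paths}
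Consider the directed graph whose vertices are the pairs $(x,A)$, with $x\in G$ and $A$ a
0-cell of $\B$, and whose edges are the symbols
\[
e(x,X):(x,A)\to(x,B),\qquad u(x,k,A):(x,F_kA)\to(xk,A),
\]
where $x,k\in G$ and $X:A\to B$ is a 1-cell. The group acts on this graph by replacing $x$
with $gx$. We write $ga$ and $gp$ for the translates of a vertex $a$ and of a path $p$. Evaluate
vertices and edges in $\B$ by
\[
P(x,A)=F_xA,\qquad Pe(x,X)=F_xX,\qquad Pu(x,k,A)=\chi^{x,k}_A,
\]
and evaluate a path by composing the values of its edges.

Let $\Sc$ be the 2-category whose 0-cells are the vertices, whose 1-cells are the paths, and
whose 2-cells $p\Rightarrow q$, for parallel paths $p,q$, are the 2-cells $Pp\Rightarrow Pq$ of
$\B$. Paths compose by concatenation, with the empty paths as identities, and 2-cells compose as
in $\B$. Then $P:\Sc\to\B$ is a 2-functor which is fully faithful on hom-categories. Thus a
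2-cell between given paths may be defined by giving its image under $P$, and an equation between
parallel 2-cells may be checked after applying $P$.

\begin{lema}\label{Pbieq}
The 2-functor $P$ is a biequivalence.
\end{lema}

\begin{proof}
Every 0-cell $A$ is equivalent to $F_1A=P(1,A)$. Given vertices $(x,A)$ and $(y,B)$, put
$k=x^{-1}y$. The functor
\[
\B(A,F_kB)\to\B(F_xA,F_yB),\qquad X\mapsto\chi^{x,k}_B\circ F_xX,
\]
is an equivalence, because $F_x$ is a biequivalence and $\chi^{x,k}_B$ is an equivalence. So
every 1-cell $F_xA\to F_yB$ is isomorphic to the value of a path $u(x,k,B)\circ e(x,X)$.
\end{proof}

\subsection{The strict action}
For $g\in G$ and a vertex $a=(x,A)$ we have the equivalence
\[
t^g_a=\chi^{g,x}_A:F_g(Pa)\to P(ga).
\]
For a path $p:a\to b$ we define an invertible 2-cell
$t^g_p:t^g_b\circ F_g(Pp)\Rightarrow P(gp)\circ t^g_a$. On the edges $e(x,X)$ and $u(x,k,A)$ it
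is given, respectively, by
\[
\xymatrix@C=3.8pc@R=2.6pc{
F_gF_xA\ar[r]^{F_gF_xX}\ar[d]_{\chi^{g,x}_A}\ar@{}[dr]|{\Downarrow\,\chi^{g,x}_X}
 &F_gF_xB\ar[d]^{\chi^{g,x}_B}\\
F_{gx}A\ar[r]_{F_{gx}X}&F_{gx}B,}
\qquad
\xymatrix@C=3.8pc@R=2.6pc{
F_gF_xF_kA\ar[r]^{F_g(\chi^{x,k}_A)}\ar[d]_{\chi^{g,x}_{F_kA}}
 \ar@{}[dr]|{\Downarrow\,(\omega^{g,x,k}_A)^{-1}}
 &F_gF_{xk}A\ar[d]^{\chi^{g,xk}_A}\\
F_{gx}F_kA\ar[r]_{\chi^{gx,k}_A}&F_{gxk}A.}
\]
For an arbitrary path, split $F_g(Pp)$ into one factor for each edge, using the constraint of
$F_g$, and paste these squares side by side. Then $t^g$ satisfies \eqref{mult} by construction.

\begin{lema}\label{Lg}
Translation by $g$ extends uniquely to a 2-functor $L_g:\Sc\to\Sc$ for which $t^g:F_gP\to PL_g$
is pseudonatural.
\end{lema}

\begin{proof}
For paths $p,q:a\to b$ and a 2-cell $m:p\Rightarrow q$, condition \eqref{nat} reads
\begin{equation}\label{defL}
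\big(PL_g(m)\circ\id_{t^g_a}\big)\cdot t^g_p=t^g_q\cdot\big(\id_{t^g_b}\circ F_g(Pm)\big).
\end{equation}
Since $t^g_p$ is invertible and $t^g_a$ is an equivalence, this has exactly one solution
$L_g(m):gp\Rightarrow gq$. If $m$ is an identity, the identity is a solution. If $m$ and $m'$ are
composable, vertically or horizontally, then pasting their equations shows that the composite of
$L_g(m)$ and $L_g(m')$ solves the equation of the composite. By uniqueness, $L_g$ is a 2-functor.
\end{proof}

\begin{lema}\label{strict}
The 2-functors $L_g$ form a strict action of $G$ on $\Sc$.
\end{lema}

\begin{proof}
The 2-functors $L_{fg}$ and $L_fL_g$ agree on vertices and paths. To compare them on 2-cells,
consider the pseudonatural equivalences
\[
\sigma=t^{fg}\circ(\chi^{f,g}P):F_fF_gP\to PL_{fg},\qquad
\tau=(t^fL_g)\circ(F_ft^g):F_fF_gP\to PL_fL_g.
\]
For $a=(x,A)$ put $w_a=\omega^{f,g,x}_A:\sigma_a\Rightarrow\tau_a$. We claim that
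\begin{equation}\label{key}
w_a\cdot\sigma_p=\tau_p\cdot w_b\qquad\text{for every path }p:a\to b.
\end{equation}
By \eqref{mult} we may assume that $p$ is an edge. For $p=e(x,X)$ the claim is
\[
\omega^{f,g,x}_A\cdot\chi^{fg,x}_X\cdot\chi^{f,g}_{F_xX}
=\chi^{f,gx}_X\cdot F_f(\chi^{g,x}_X)\cdot\omega^{f,g,x}_B,
\]
which is axiom \eqref{mod} for $\omega^{f,g,x}$. For $p=u(x,k,A)$ it is
\[
\omega^{f,g,x}_{F_kA}\cdot(\omega^{fg,x,k}_A)^{-1}\cdot\chi^{f,g}_{\chi^{x,k}_A}
=(\omega^{f,gx,k}_A)^{-1}\cdot F_f(\omega^{g,x,k}_A)^{-1}\cdot\omega^{f,g,xk}_A,
\]
which is the pentagon \eqref{pent} for $(f,g,x,k)$.

Now let $m:p\Rightarrow q$. By \eqref{key}, the interchange law, and \eqref{nat} for $\sigma$ and
$\tau$,
\begin{align*}
PL_{fg}(m)\cdot\tau_p\cdot w_b&=w_a\cdot PL_{fg}(m)\cdot\sigma_p=w_a\cdot\sigma_q\cdot F_fF_gP(m)\\
&=\tau_q\cdot F_fF_gP(m)\cdot w_b=PL_fL_g(m)\cdot\tau_p\cdot w_b.
\end{align*}
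Cancelling $\tau_p\cdot w_b$, and then the whiskering by the equivalence $\tau_a$, gives
$L_{fg}(m)=L_fL_g(m)$.

Finally, $L_1$ fixes vertices and paths. It is injective on 2-cells by \eqref{defL}, since $F_1$ is
a biequivalence and $t^1_b$ is an equivalence. Hence $L_1L_1=L_1$ implies $L_1=\Id$.
\end{proof}

\subsection{The $G$-biequivalence}\label{ss:H}
Assume that the action on $\B$ is unital. Put
\begin{equation}\label{defH}
HA=(1,A),\qquad HX=e(1,X),\qquad\gamma^g_A=u(1,g,A):HF_gA\to L_gHA,
\end{equation}
except that $H(I_A)$ and $\gamma^1_A$ are taken to be empty paths. Then
\begin{equation}\label{values}
\begin{aligned}
P(gHX)&=F_gX,&\qquad t^f_{gHX}&=\chi^{f,g}_X,\\
P(g\gamma^h_A)&=\chi^{g,h}_A,&\qquad t^f_{g\gamma^h_A}&=(\omega^{f,g,h}_A)^{-1}.
\end{aligned}
\end{equation}
For the empty paths this holds because all terms are identities, by unitality and \eqref{normal}.
For the same reason, the 2-cells in the right column are identities when $g=1$.

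Define $H$ on 2-cells, and define its constraints, by requiring $PH=\Id_\B$. This makes $H$ a unital
pseudofunctor. It remains to give the 2-cells
\[
\gamma^g_X:\gamma^g_B\circ HF_gX\Rightarrow gHX\circ\gamma^g_A,\qquad
\Pi^{g,h}_A:g\gamma^h_A\circ\gamma^g_{F_hA}\Rightarrow\gamma^{gh}_A\circ H(\chi^{g,h}_A).
\]
The source and target of the first both have value $F_gX$, and those of the second both have value
$\chi^{g,h}_A$. We take the 2-cells whose images under $P$ are identities. The next proposition
completes the proof of Theorem \ref{main}.

\begin{prop}\label{Hbieq}
The triple $(H,\gamma,\Pi)$ is a $G$-biequivalence $\B\to\Sc$.
\end{prop}

\begin{proof}
Since $PH=\Id$, Lemma \ref{Pbieq} shows that $H$ is a biequivalence.

The 1-cell $t^f_{HA}=\chi^{f,1}_A$ is an identity. So for a 2-cell $m:p\Rightarrow q$ between paths
starting at $HA$, equation \eqref{defL} says
\[
PL_f(m)=t^f_q\cdot F_f(Pm)\cdot(t^f_p)^{-1}.
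\]
By \eqref{values}, for each 2-cell defined above two of the three factors are identities. For $m=H(n)$
the remaining factor is $F_f(n)$. For a constraint of $H$ it is $(t^f_p)^{-1}$, the corresponding
constraint of $F_f$. For $m=\gamma^g_X$ it is $t^f_q=\chi^{f,g}_X$, and for $m=\Pi^{g,h}_A$ it is
$(t^f_p)^{-1}=\omega^{f,g,h}_A$. Thus
\begin{equation}\label{translates}
PL_fH=F_f,\qquad PL_f\gamma^g=\chi^{f,g},\qquad PL_f\Pi^{g,h}=\omega^{f,g,h}.
\end{equation}

We can now check the axioms after applying $P$. The image of $\gamma^g$ is the identity
transformation of $PHF_g=F_g=PL_gH$. Hence $\gamma^g$ is pseudonatural, and it is an equivalence because
$P$ reflects equivalences. The image of $\Pi^{g,h}$ is the identity modification of $\chi^{g,h}$, so
$\Pi^{g,h}$ is an invertible modification. The 2-cells $\gamma^1_X$, $\Pi^{g,1}_A$, $\Pi^{1,g}_A$ each go
from a path to itself and map to identities, so they are identities. Finally, the image of \eqref{piax}
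is $\omega^{f,g,h}_A=\omega^{f,g,h}_A$.
\end{proof}

\section{Non-unital actions}\label{s:nonunital}

For an arbitrary action on $\B$, a $G$-pseudofunctor is a tritransformation in the sense of
\cite[\S 3.3]{GPS}; see also \cite[\S 2.1]{O}. In Definition \ref{gfun} one no longer asks that $H$ be
unital or that $\gamma^1,\Pi^{g,1},\Pi^{1,g}$ be identities. One asks instead for an invertible
modification $M_A:\gamma^1_A\circ H(\iota_A)\Rightarrow I_{HA}$ with
\begin{equation}\label{units}
H(\kappa^g_A)\cdot\Pi^{1,g}_A=M_{F_gA},\qquad
H(\zeta^g_A)\cdot\Pi^{g,1}_A=L_g(M_A)\cdot\gamma^g_{\iota_A}.
\end{equation}
The second equation in \eqref{normal} is replaced by the following identity. Its proof is Kelly's
argument for monoidal categories \cite{K}.

\begin{lema}\label{kelly}
For any action, $F_f(\zeta^g_A)\cdot\omega^{f,g,1}_A=\zeta^{fg}_A\cdot\chi^{f,g}_{\iota_A}$.
\end{lema}

\begin{proof}
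Fix $k\in G$. Both sides are modifications and every 0-cell is equivalent to some $F_kB$, so we may take
$A=F_kB$. Whisker with the equivalence $\chi^{fg,k}_B$. Using interchange and, in turn, \eqref{tri},
\eqref{pent}, the naturality of $\chi^{f,g}$ at $\kappa^k_B$, and \eqref{tri} again, we get
\begin{align*}
\omega^{f,g,k}_B\cdot F_f(\zeta^g_A)\cdot\omega^{f,g,1}_A
&=F_fF_g(\kappa^k_B)\cdot F_f(\omega^{g,1,k}_B)\cdot\omega^{f,g,k}_B\cdot\omega^{f,g,1}_A\\
&=\omega^{f,g,k}_B\cdot F_fF_g(\kappa^k_B)\cdot\big(\chi^{f,g}_{\chi^{1,k}_B}\big)^{-1}\cdot\omega^{fg,1,k}_B\\
&=\omega^{f,g,k}_B\cdot F_{fg}(\kappa^k_B)\cdot\omega^{fg,1,k}_B\cdot\chi^{f,g}_{\iota_A}\\
&=\omega^{f,g,k}_B\cdot\zeta^{fg}_A\cdot\chi^{f,g}_{\iota_A}.
\end{align*}
Now cancel $\omega^{f,g,k}_B$ and the whiskering.
\end{proof}

\begin{prop}
Theorem \ref{main} holds for arbitrary actions, with the same $\Sc$ and $L_g$.
\end{prop}

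\begin{proof}
Lemmas \ref{Pbieq}, \ref{Lg} and \ref{strict} did not use unitality. Adopt \eqref{defH}, now without
exceptions, and define all the required 2-cells by
\[
PH=F_1,\qquad P\gamma^g=\chi^{1,g},\qquad P\Pi^{g,h}=\omega^{1,g,h},\qquad PM=\zeta^1.
\]
Then \eqref{translates} still holds, and $PL_fM=\zeta^f$. To see this it suffices, by uniqueness, to
substitute the claimed values in \eqref{defL}. The resulting equation is
\begin{itemize}
\item for $H(n)$ and the constraints of $H$, axioms \eqref{nat} and \eqref{mult} for $\chi^{f,1}$;
\item for $\gamma^g_X$, axiom \eqref{mod} for $\omega^{f,1,g}$;
\item for $\Pi^{g,h}_A$, the pentagon \eqref{pent} for $(f,1,g,h)$;
\item for $M_A$, Lemma \ref{kelly} for $(f,1)$.
\end{itemize}
As before, $H$ is a biequivalence, $\gamma^g$ is a pseudonatural equivalence, and $\Pi^{g,h}$ and $M$ are
invertible modifications, because their images under $P$ are. The image of \eqref{piax} is the pentagon
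for $(1,f,g,h)$. The images of the two equations \eqref{units} are \eqref{tri} and Lemma \ref{kelly}, both
for the pair $(1,g)$.
\end{proof}

\begin{thebibliography}{BGM}

\bibitem[BGM]{BGM} E. Bernaschini, C. Galindo and M. Mombelli, \emph{Group actions on 2-categories},
Manuscripta Math. 159 (2019), 81--115; arXiv:1702.02627.

\bibitem[Bu]{Bu} L. Buhn\'e, \emph{Homomorphisms of Gray-categories as pseudo algebras}, arXiv:1408.3481.

\bibitem[CCG]{CCG} P. Carrasco, A. M. Cegarra and A. R. Garz\'on, \emph{Classifying spaces for braided
monoidal categories and lax diagrams of bicategories}, Adv. Math. 226 (2011), 419--483; arXiv:0907.0930.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion categories and homotopy theory},
Quantum Topol. 1 (2010), 209--273.

\bibitem[Ga]{Ga} C. Galindo, \emph{Coherence for monoidal $G$-categories and braided $G$-crossed
categories}, J. Algebra 487 (2017), 118--137; arXiv:1604.01679.

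\bibitem[GPS]{GPS} R. Gordon, A. J. Power and R. Street, \emph{Coherence for tricategories},
Mem. Amer. Math. Soc. 117 (1995), no. 558.

\bibitem[Gu]{Gu} N. Gurski, \emph{Coherence in three-dimensional category theory}, Cambridge Tracts in
Mathematics 201, Cambridge University Press, 2013.

\bibitem[HSV]{HSV} J. Hesse, C. Schweigert and A. Valentino, \emph{Frobenius algebras and homotopy fixed
points of group actions on bicategories}, arXiv:1607.05148.

\bibitem[K]{K} G. M. Kelly, \emph{On MacLane's conditions for coherence of natural associativities,
commutativities, etc.}, J. Algebra 1 (1964), 397--402.

\bibitem[L]{L} T. Leinster, \emph{Basic bicategories}, arXiv:math/9810017.

\bibitem[O]{O} M. Oikawa, \emph{Frobenius algebras associated with the $\alpha$-induction for equivariantly
braided tensor categories}, arXiv:2303.11845.

\bibitem[P]{P} A. J. Power, \emph{A general coherence result}, J. Pure Appl. Algebra 57 (1989), 165--173.

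\bibitem[Ro]{Ro} M. Romagny, \emph{Group actions on stacks and applications}, Michigan Math. J. 53 (2005),
209--236.

\bibitem[Sh]{Sh} E. Shinder, \emph{Group actions on categories and Elagin's theorem revisited},
arXiv:1706.01714.

\end{thebibliography}

\end{document}
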